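\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We prove the combinatorial form of the Bezrukavnikov--Okounkov wall-crossing conjecture for every smooth hypertoric variety, both for category $\cO$ and in positive characteristic.
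\end{abstract}

\title{Quantum Spectra and Wall-Crossing Bijections for Hypertoric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
This paper identifies two families of permutations attached to a hypertoric variety. The first is obtained by following the eigenlines of quantum multiplication through the poles of the quantum product. The second records the effect of wall-crossing functors on simple modules over a quantization.

Bezrukavnikov and Okounkov conjectured that, for a symplectic resolution, the monodromy of the quantum connection is the action on $K$-theory of the wall-crossing functors between quantizations in large characteristic \cite{Ok}. For abelian quotients a statement of this kind was proved by \v{S}penko and Van den Bergh \cite{SV}. The conjecture also has a combinatorial form, which concerns finite sets rather than vector spaces. Wall-crossing functors are perverse equivalences \cite{Lo1,Lo2}, so they induce bijections between sets of simple modules. For the Springer resolution these generate an action of the cactus group \cite{Lo3}. The prediction is that the eigenlines of quantum multiplication form an unramified covering of a real compactification of the K\"ahler moduli space, and that these bijections are its monodromy.

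The closest results we know concern minuscule resolutions of slices in the affine Grassmannian, where quantum cohomology is a Gaudin model. Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW} and Kamnitzer and Rybnikov \cite{KR} computed the monodromy of Gaudin eigenlines in terms of crystals, and crystals also describe the perverse equivalences arising from categorical Lie algebra actions \cite{HLLY}. A general hypertoric variety comes with no such crystal. Its quantum cohomology was computed by McBreen and Shenfeld \cite{MS}, and Peters \cite{Pe} extended quantum multiplication by divisors to a wonderful compactification. We prove the combinatorial conjecture for all smooth hypertoric varieties. We do not prove it for arbitrary symplectic resolutions.

\vspace{4mm}

\noindent
The statements need a little notation, which is explained fully in section \ref{sec:hypertoric}. Let $X$ be the smooth hypertoric variety defined by vectors $a_1,\dots,a_n\in\ZZ^d$. It carries an action of $T^d\times\C^*$ with $N$ fixed points and equivariant parameters $(c,\hbar)$. Write $\ii=\sqrt{-1}$, and let $H$ be the specialization of the equivariant cohomology at
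\begin{equation}\label{eq:unitary}
\hbar=2,\qquad c=\sum_i a_i-\ii m,\qquad m\in\RR^d .
\end{equation}
The value of $\hbar$ is a normalization, and $m$ is arbitrary. The quantum parameter $q=e^{2\pi\ii\theta}$ ranges over a compact torus $\TT$. The quantum product has poles along an arrangement of walls in $\TT$, and points off the walls are called \emph{regular}. Let $Y\to\TT$ be the minimal real wonderful model of this arrangement.

\begin{theorem}\label{thm:cover}
At every regular point of $\TT$, quantum multiplication by divisors has simple joint spectrum on $H$. The eigenlines are orthogonal for a Hermitian inner product independent of $\theta$. They extend real analytically over all of $Y$, and so form an $N$-sheeted covering $\cE\to Y$.
\end{theorem}

Let $A_\lambda$ be the quantization of $X$ with a regular integral parameter $\lambda$. Such a parameter determines a chamber of regular values of $\theta$. In characteristic zero let $\Irr_\lambda$ be the set of simple objects of category $\cO$ for a generic cocharacter $\xi$. In characteristic $p$ let it be the set of simple weight modules up to shift of grading. A \emph{crossing} is a short straight segment which meets the walls only at its midpoint. The midpoint may lie on any number of walls.

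\begin{theorem}\label{thm:main}
For $\theta$ in the chamber of $\lambda$ there is a bijection $\ell:\Irr_\lambda\to\cE_\theta$, with the following properties.
\begin{enumerate}
\item For every crossing, $\ell$ takes the wall-crossing bijection to the monodromy of $\cE$ along the lift of the crossing to $Y$.
\item If $m=-t\xi$ and $t\to+\infty$, then $\ell(L)$, written in the stable basis, tends to the coordinate line of the fixed point which labels $L$.
\end{enumerate}
\end{theorem}

\noindent
The second property determines $\ell$. Lifts of crossings generate the fundamental groupoid of $Y$, so the wall-crossing bijections in large characteristic define an action of $\pi_1(Y)$.

Both sides are compared with the alcoves of a periodic real hyperplane arrangement. Each alcove contains exactly one solution of the quantum relations. During a crossing the alcove collapses onto a cell, and we show that the solution passes linearly through this cell and emerges in the opposite alcove. Each alcove also supports a simple module. We compute the weight spaces of its image under any translation functor as the homology of the alcove relative to some of its facets, and the opposite alcove appears again.

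\vspace{4mm}

\noindent
The sections are arranged as follows. Section \ref{sec:hypertoric} collects background, and section \ref{sec:alcoves} defines the bijection between alcoves. In section \ref{sec:spectrum} we prove Theorem \ref{thm:cover} and compute the monodromy. In section \ref{sec:functors} we compute the wall-crossing functors and prove Theorem \ref{thm:main}. A lemma on circuits is left to the appendix.

\section{Hypertoric varieties}\label{sec:hypertoric}

\noindent
General references for this section are \cite{BD,HS,HP}.

\subsection{Definitions}
Let $a_1,\dots,a_n\in\ZZ^d$ be nonzero vectors spanning $\RR^d$. A subset of $\{1,\dots,n\}$ is \emph{independent}, or a \emph{basis}, if the corresponding vectors are. We assume \emph{unimodularity}: every basis generates $\ZZ^d$. Put
\[
\Lambda=\Big\{\beta\in\ZZ^n:\sum\beta_ia_i=0\Big\},\qquad
\Gamma=\{(\pair{a_i}{y})_i: y\in\ZZ^d\}\subset\ZZ^n .
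\]
The restriction map $\iota^*:\RR^n\to\Lambda^*_\RR$ takes $\ZZ^n$ onto $\Lambda^*$ with kernel $\Gamma$. A \emph{circuit} is a primitive $\beta\in\Lambda$ of minimal support $S$. Its nonzero entries are $\pm1$, which splits $S$ as $S^+\sqcup S^-$. If $\beta$ is a circuit, so is $-\beta$.

The torus $\Lambda\otimes\C^*$ acts on $T^*\C^n$, with coordinates $z_i,w_i$. The variety $X$ is the GIT quotient of
\[
\Big\{\sum\beta_iz_iw_i=0\ \text{ for all }\beta\in\Lambda\Big\}
\]
at a generic character. It is smooth of dimension $2d$ and projective over the affine quotient. The torus $T^d$ acts with a moment map $\mu:X\to\C^d$, given by $z_iw_i=\pair{a_i}{\mu}$, whose fibers have dimension $d$. A further $\C^*$ scales the $w_i$.

\subsection{Cohomology}
Let $u_i$ be the equivariant class of $\{z_i=0\}$. Then $\{w_i=0\}$ has class $\hbar-u_i$, and $\sum u_ia_i=c$. The fixed points $p_B$ are indexed by the $N$ bases $B$. At $p_B$ the tangent weights are the restrictions of $u_i$ and $\hbar-u_i$ for $i\in B$, while $u_j$ restricts to $0$ or $\hbar$ for $j\notin B$.

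Equivariant cohomology is free of rank $N$ over $\C[c,\hbar]$, and
\begin{equation}\label{eq:SR}
H^\bullet(X,\C)=\C[u_1,\dots,u_n]\Big/\Big(\sum u_ia_i,\ \prod_{i\in S}u_i\Big),
\end{equation}
where $S$ runs over supports of circuits. This is a Stanley--Reisner ring modulo a linear system of parameters, so it is spanned by the monomials $u_I=\prod_{i\in I}u_i$ with $I$ independent \cite[III.2]{St}. By the graded Nakayama lemma these monomials also span $H$.

\subsection{Quantum cohomology}
We absorb the sign $(-1)^{\sum\beta_i}$ into $q^\beta$.

\begin{theorem}[{\cite[Theorems 1.1 and 4.2]{MS}}]\label{thm:MS}
One has
\[
u_i*\ =\ u_i\cup\ +\ \hbar\sum_\beta\beta_i\frac{q^\beta}{1-q^\beta}L_\beta ,
\]
summed over the effective circuits. The correspondence $L_\beta$ preserves degree, acts along the fibers of $\mu$, and is supported where $\pair{a_j}{\mu}=0$ for all $j\in S$. For every circuit, the quantum product satisfies
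\begin{equation}\label{eq:relation}
\prod_{i\in S^+}u_i\prod_{i\in S^-}(u_i-\hbar)=q^\beta\prod_{i\in S^+}(u_i-\hbar)\prod_{i\in S^-}u_i .
\end{equation}
\end{theorem}

Set $q^\beta=e^{2\pi\ii\pair{\theta}{\beta}}$ with $\theta\in\Lambda_\RR^*$, so that $\TT=\Lambda_\RR^*/\Lambda^*$. The \emph{walls} are given by $\pair\theta\beta\in\ZZ$ for circuits $\beta$. A \emph{chamber} is a component of their complement in $\Lambda_\RR^*$. For regular $\theta$ the operators $u_i*$ act on $H$. Let $\mathcal R_\theta$ be the quotient of $\C[u_1,\dots,u_n]$ by \eqref{eq:relation} and $\sum u_ia_i=c$, with the parameters \eqref{eq:unitary}.

\begin{proposition}\label{prop:ring}
For regular $\theta$, the action on $1\in H$ is an isomorphism $\mathcal R_\theta\to H$. For independent $I$ it takes $u_I$ to the classical product $u_I$.
\end{proposition}

\begin{proof}
The second claim is the support argument of \cite[Lemma 5.1]{MS}. Suppose that $I=M\sqcup\{i\}$ is independent and $i\in S$. The class $L_\beta(u_M)$ has degree $2|M|$. It is supported where $\pair{a_j}\mu=0$ for all $j\in I$, which has complex codimension $|M|+1$, so it vanishes. Hence $u_i*u_M=u_I$, and the claim follows by induction.

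In particular the map is onto. The top degree part of \eqref{eq:relation} is $(1-q^\beta)\prod_{i\in S}u_i$. So the associated graded of $\mathcal R_\theta$ is a quotient of \eqref{eq:SR}, and $\dim\mathcal R_\theta\le N$.
\end{proof}

\subsection{The real wonderful model}
A \emph{layer} is a component of an intersection of walls in $\TT$. It is \emph{irreducible} if the circuits whose walls contain it cannot be divided into two nonempty families with independent spans. The model $Y$ is obtained by blowing up the irreducible layers in order of increasing dimension \cite{DP,Mo}. It is a compact real analytic manifold containing the regular locus as a dense open set. The ideal of every irreducible layer becomes locally principal on $Y$.

We write a crossing as
\[
\theta_0+\tau\eta,\qquad |\tau|\le\epsilon,\qquad\theta^\pm=\theta_0\pm\epsilon\eta ,
\]
where all points with $\tau\ne0$ are regular. We may decrease $\epsilon$ at will. A crossing lifts to $Y$ by proper transform. If $\theta_0$ is a general point of an irreducible layer, the lift is transverse to the corresponding boundary divisor.

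\section{Alcoves}\label{sec:alcoves}

\subsection{The periodic arrangement}
Let $V_\theta=\{x\in\RR^n:\iota^*x=\theta\}$. Any two of its points differ by a vector $(\pair{a_i}y)_i$ with $y\in\RR^d$, and we use $y$ as an affine coordinate. The hyperplanes $x_i\in\ZZ$ cut $V_\theta$ into \emph{alcoves}
\[
P_\chi(\theta)=\{x\in V_\theta:\chi_i<x_i<\chi_i+1\text{ for all }i\},\qquad\chi\in\ZZ^n .
\]
Let $\Omega(\theta)$ be the set of $\chi$ for which this is nonempty. The facet normals of the zonotope $\iota^*[0,1]^n$ are the circuits, so
\begin{equation}\label{eq:feasible}
\chi\in\Omega(\theta)\iff\pair\theta\beta<\pair\chi\beta+|S^+|\ \text{ for every circuit }\beta .
\end{equation}
Thus $\Omega(\theta)$ is constant on chambers. The lattice $\Gamma$ acts on it by translation.

For regular $\theta$, the set of integer coordinates of any point of $V_\theta$ is independent. Hence closed alcoves are simple polytopes, and each vertex determines a basis. By unimodularity the vertices with a given basis form one $\Gamma$-orbit.

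Fix $\xi\in\ZZ^d$ whose coordinates in every basis are nonzero. Each vertex is then the \emph{top vertex}, that is, the maximum of $\pair\xi y$, of exactly one alcove. So $\Omega(\theta)/\Gamma$ has $N$ elements, labelled by the fixed points.

\subsection{Opposite alcoves}\label{sec:opposite}
Fix a crossing. For $\chi\in\Omega(\theta^\pm)$ define the \emph{limit cell}
\[
\Phi(\chi)=V_{\theta_0}\cap(\chi+[0,1]^n).
\]
It is a nonempty closed cell of the arrangement in $V_{\theta_0}$. Let $J=J(\chi)$ be the set of coordinates which are constant and integral on it. A point $x^0$ of its relative interior has integer coordinates exactly on $J$.

\begin{definition}
For $\chi\in\Omega(\theta^-)$, let $\chi^\dagger$ be obtained by passing to the other side of the hyperplanes $x_i=x^0_i$ for all $i\in J$. Thus $\chi_i^\dagger=2x_i^0-1-\chi_i$ for $i\in J$, and $\chi_i^\dagger=\chi_i$ otherwise.
\end{definition}

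\begin{lemma}\label{lem:dagger}
The map $\chi\mapsto\chi^\dagger$ is a $\Gamma$-equivariant bijection $\Omega(\theta^-)\to\Omega(\theta^+)$, and $\Phi(\chi^\dagger)=\Phi(\chi)$.
\end{lemma}

\begin{proof}
Join $x^0$ to a point of $P_\chi(\theta^-)$. This gives a vector $\delta$ with $\iota^*\delta=\eta$ such that $x^0-\epsilon\delta\in P_\chi(\theta^-)$ for all small $\epsilon$. Then $x^0+\epsilon\delta\in P_{\chi^\dagger}(\theta^+)$. Next, since the coordinates in $J$ are constant on $\Phi(\chi)$:
\begin{equation}\label{eq:bounded}
\begin{gathered}
\text{if $\zeta\in\ker\iota^*$ points weakly to the side of $\chi$ in each coordinate $i\in J$,}\\
\text{then $\zeta_i=0$ for all $i\in J$.}
\end{gathered}
\end{equation}
Replacing $\zeta$ by $-\zeta$ gives the same property for $\chi^\dagger$. So these coordinates are constant on $\Phi(\chi^\dagger)$, and the two cells agree. The reversed crossing provides the inverse map.
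\end{proof}

\begin{example}
Let $d=1$ and $a_i=1$, so that $X$ resolves the $A_{n-1}$ singularity. Modulo $\Gamma$, the alcoves are the arcs between $n$ points on a circle. For $\theta$ near $0$ there are $n-1$ short arcs and a long one. Crossing a single wall exchanges two adjacent points and leaves each arc in its position. A crossing through $\theta_0=0$ reverses the order of the short arcs. So crossings through deeper layers cannot be replaced by successive crossings of single walls.
\end{example}

\section{The spectrum of quantum multiplication}\label{sec:spectrum}

\noindent
In this section we prove Theorem \ref{thm:cover}, together with the following description of the monodromy.

\begin{theorem}\label{thm:monodromy}
For regular $\theta$ the eigenlines $\ell_\chi$ are indexed by $\chi\in\Omega(\theta)/\Gamma$. The monodromy along a crossing takes $\ell_\chi$ to $\ell_{\chi^\dagger}$.
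\end{theorem}

We work with eigenlines in $H^*$. The dual decomposition gives those in $H$.

\subsection{Real solutions}
Substitute $u_i=1-\ii\cot\pi x_i$. Then $u_i/(u_i-\hbar)=e^{2\pi\ii x_i}$. So the relations of $\mathcal R_\theta$ hold as soon as $x\in(\RR\setminus\ZZ)^n$ satisfies
\begin{equation}\label{eq:bethe}
\iota^*x=\theta,\qquad\sum_ia_i\cot\pi x_i=m .
\end{equation}
These are the critical point equations on $V_\theta$ of the function
\begin{equation}\label{eq:master}
\sum_i\log|\sin\pi x_i|-\pi\pair my .
\end{equation}
We now argue as Varchenko does for affine arrangements \cite{Va}. On each alcove the function is strictly concave and tends to $-\infty$ at the boundary. It therefore has exactly one critical point $x_\chi\in P_\chi(\theta)$.

The values $u_i$ determine $x$ modulo $\ZZ^n$, so different $\Gamma$-orbits of alcoves give different characters of $\mathcal R_\theta$. For regular $\theta$ this produces $N$ characters of an algebra of dimension $N$, and the spectrum is simple. Let $\ell_\chi\subset H^*$ be the line spanned by evaluation at $x_\chi$.

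\subsection{Orthogonality}
For a basis $B$ write $\xi=\sum_{i\in B}\xi_ia_i$, and put
\[
s_B=\prod_{\xi_i>0}u_i\prod_{\xi_i<0}(\hbar-u_i),\qquad
s'_B=\prod_{\xi_i>0}(\hbar-u_i)\prod_{\xi_i<0}u_i .
\]
Up to sign these are the stable bases for two opposite chambers \cite{MO,Sh}. We include a proof of their duality in order to fix the signs.

\begin{lemma}
The equivariant Poincar\'e pairing of $s_B$ and $s'_{B'}$ is $\delta_{BB'}$.
\end{lemma}

\begin{proof}
The class $s_B$ is supported on the locus $Z_B$ where $z_i=0$ for $\xi_i>0$ and $w_i=0$ for $\xi_i<0$. On $Z_B$ we have $\mu=0$, so all products $z_jw_j$ vanish. Functions on the affine quotient are spanned by monomials $z^\alpha w^\gamma$ with $\alpha-\gamma=(\pair{a_i}y)_i$. A nonconstant such monomial vanishes on $Z_B$ unless $\pair\xi y<0$. In the same way it vanishes on the support of $s'_{B'}$ unless $\pair\xi y>0$.

The two supports therefore meet in a compact set. So the pairing is a polynomial of degree zero, and we may compute it by localization at $\hbar=0$. There $s_B$ and $s'_B$ vanish at every fixed point other than $p_B$. At $p_B$ their product is the tangent Euler class.
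\end{proof}

The operators $u_i*$ are self-adjoint for the pairing. Hence $(u_i*\otimes1-1\otimes u_i*)$ annihilates $\sum_Bs_B\otimes s'_B$. This identity is polynomial in $(c,\hbar)$, so it holds in $H\otimes H$.

By Proposition \ref{prop:ring}, evaluation at a solution $x$ takes $s_B$ to
\begin{equation}\label{eq:psi}
\psi_B(x)=\prod_{i\in B}\big(1-\ii\,\mathrm{sgn}(\xi_i)\cot\pi x_i\big)\neq0
\end{equation}
and takes $s_B'$ to the complex conjugate. Applying two distinct characters $x,x'$ to the identity gives
\[
\sum_B\psi_B(x)\overline{\psi_B(x')}=0 .
\]
Thus the $N$ vectors $\psi(x_\chi)\in\C^N$ are nonzero and orthogonal. It follows that the $s_B$ form a basis of $H$. We use it to identify $H^*$ with $\C^N$ and its standard inner product, so that $\ell_\chi=[\psi(x_\chi)]$.

\subsection{Extension to the boundary}
Let $U$ be either a small open subset of $Y$ or the interval parametrizing a crossing. In both cases $\theta$ lifts to an analytic function on $U$, and the ideals of irreducible layers are locally principal.

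\begin{proposition}\label{prop:extend}
Let $o_\nu\to o$ in $U$, with all $\theta(o_\nu)$ in one chamber, and let $\chi\in\Omega(\theta(o_\nu))$. After passing to a subsequence, there is an analytic map $x$ from a neighborhood of $o$ to $\RR^n$ such that:
\begin{enumerate}
\item $x(o_\nu)$ is the solution in $P_\chi(\theta(o_\nu))$, and $x$ solves \eqref{eq:bethe} at all regular points;
\item $[\psi(x)]\in\PP^{N-1}$ extends analytically to the neighborhood;
\item if $U$ is a crossing with midpoint $o$ and $x_i(o)\in\ZZ$, then $x_i-x_i(o)$ has a simple zero at $o$.
\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences freely and suppress $\nu$. Assume that the solutions converge to $x^0$, and put $\theta_0=\iota^*x^0$ and $J=\{i:x^0_i\in\ZZ\}$. For $i\in J$ let $\delta_i=x_i-x_i^0$ and $d_i=|\delta_i|$. For $i\notin J$ let $d_i=1$. We may assume that each $\delta_i$ has constant sign and that all ratios $d_j/d_i$ converge in $[0,\infty]$.

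\emph{Step 1: the orders of vanishing.} For $i\in J$ let $E_i\subset J$ be the set of $j$ for which $d_j/d_i$ is bounded. Let $C_i$ be the connected component of $i$ in the matroid on $E_i$, and put $\zeta_j=\lim\delta_j/d_i$ for $j\in C_i$. We claim that $\pair\zeta\beta\neq0$ for some circuit $\beta$ supported in $C_i$.

If not, then $\zeta_j=\pair{a_j}y$ on $C_i$ for some $y\in\RR^d$. The components of $E_i$ have independent spans, so we may also require $\pair{a_j}y=0$ on $E_i\setminus C_i$. By \eqref{eq:bethe},
\[
\sum_j\pair{a_j}y\,d_i\cot\pi x_j=d_i\pair my\longrightarrow0 .
\]
The terms with $j\notin E_i$ tend to $0$. Each term with $j\in E_i$ is either identically zero or tends to $1/\pi$, and the second case occurs for $j=i$. This contradiction proves the claim.

In particular $C_i$ supports a circuit. For such circuits consider the functions
\[
f_\beta=\pair{\theta-\theta_0}\beta,
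\]
which equal $\sum_j\beta_j\delta_j$ along the sequence. By Lemma \ref{lem:irreducible} they generate the ideal of an irreducible layer through $\theta_0$. Let $g_i$ be a generator of the ideal which they generate on $U$ near $o$. Since $f_\beta/d_i\to\pair\zeta\beta$, the ratio $|g_i|/d_i$ is bounded away from $0$ and $\infty$ along the sequence. For a crossing we take $g_i=\tau$. For $i\notin J$ put $g_i=1$.

\emph{Step 2: an adapted basis.} We may assume that one basis $B_0$ minimizes $\sum_{b\in B}d_b$ along the whole sequence. For $e\notin B_0$ write $a_e=\sum_{b\in B_0}\gamma_{eb}a_b$, and let $\beta^e$ be the corresponding circuit, with entry $1$ at $e$. By minimality, $\gamma_{eb}\neq0$ implies $d_b\le d_e$.

If $e\in J$, it follows that $\beta^e$ is supported in $C_e$, and that $C_b\subset C_e$ whenever $\gamma_{eb}\ne0$. So $g_e$ divides both $f_{\beta^e}$ and these $g_b$. Hence the matrix
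\[
\mathsf A_{eb}=\gamma_{eb}\,g_b/g_e\qquad(e\notin B_0,\ b\in B_0)
\]
is analytic at $o$.

\emph{Step 3: the rescaled equations.} Put $x_i=k_i+g_it_i$, where $k_i=x_i^0$ for $i\in J$ and $k_i=0$ otherwise. We may assume that $t\to t^0$. Then $t_i^0\neq0$ for $i\in J$, and $t_i^0\notin\ZZ$ for $i\notin J$. The functions $G_i=g_i\cot(\pi g_it_i)$ are analytic near $(o,t^0)$, and $\partial G_i/\partial t_i<0$ there. Write $m=\sum_{b\in B_0}m_ba_b$. At regular points \eqref{eq:bethe} is equivalent to
\[
t_e-\sum_b\mathsf A_{eb}t_b=\frac{\pair{\theta-\iota^*k}{\beta^e}}{g_e},\qquad
G_b+\sum_e\mathsf A_{eb}G_e=m_bg_b .
\]
By Step 2 this system is analytic near $(o,t^0)$, and by continuity it holds at that point. Eliminate the $t_e$ using the first equations. The Jacobian in the remaining unknowns is $\mathsf D+\mathsf A^{T}\mathsf D'\mathsf A$, where $\mathsf D$ and $\mathsf D'$ are diagonal with negative entries. This matrix is negative definite. The implicit function theorem gives an analytic solution $t$ near $o$, which agrees with the given one along a tail of the sequence. This proves (1) and (3).

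\emph{Step 4: the eigenline.} Let $B$ be any basis. A nonzero term in the determinant of the change of basis gives a bijection $\sigma:B\to B_0$ which fixes $B\cap B_0$ and has $\gamma_{e\sigma(e)}\neq0$ for $e\in B\setminus B_0$. Then
\[
\psi_B(x)\prod_{b\in B_0}g_b=\prod_{i\in B}\frac{g_{\sigma(i)}}{g_i}\,(g_i\mp\ii G_i)
\]
is analytic at $o$. For $B=B_0$ it does not vanish there, since $G_i(o)=1/(\pi t_i^0)$ for $i\in J$ and $g_i=1$ otherwise. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Only the last assertion remains. Given $o\in Y$, apply the proposition to representatives of the $N$ orbits of alcoves, with a common subsequence. We get $N$ analytic families of lines on a connected neighborhood of $o$, which are eigenlines at all regular points. Near $o_\nu$ they are distinct, hence orthogonal. By analyticity they are orthogonal on the whole neighborhood. So they exhaust the eigenlines at every regular point and remain distinct on the boundary.
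\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monodromy}]
Apply the proposition to the crossing, with $\tau\to0^-$. By (3), exactly those coordinates for which $x_i^0\in\ZZ$ pass through an integer at $\tau=0$. It is enough to show that these form the set $J(\chi)$. They contain it, since $x^0\in\Phi(\chi)$.

Let $x'$ be in the relative interior of $\Phi(\chi)$, and write $x'-x^0=(\pair{a_i}y)_i$. For $\tau<0$ we have
\[
\sum_i(x_i'-x_i^0)\cot\pi x_i=\pair my .
\]
The terms with $i\in J(\chi)$ vanish, and those with $x_i^0\notin\ZZ$ are bounded. Any other term would tend to $+\infty$, because $x_i$ and $x_i'$ lie on the same side of the integer $x_i^0$. So there are no other terms.
\end{proof}

\begin{example}
For $T^*\PP^{n-1}$ the only relation is $\sum a_i=0$, and $Y$ is a circle. For $m=0$ the solutions are $x_i\equiv(\theta+j)/n$ modulo $\ZZ$, with $j\in\ZZ/n$. The monodromy is an $n$-cycle.
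\end{example}

\section{Wall-crossing functors}\label{sec:functors}

\subsection{Quantization}
Let $\kk$ be a field and $D$ the Weyl algebra over $\kk$ on generators $z_i,\partial_i$. Put $h_i=z_i\partial_i$. The algebra is $\ZZ^n$-graded, with $D_\gamma=b_\gamma\kk[h]$ and
\[
b_\gamma=\prod_{\gamma_i>0}z_i^{\gamma_i}\prod_{\gamma_i<0}\partial_i^{-\gamma_i}.
\]
For $\lambda\in\Lambda^*$ let $I_\lambda\subset\kk[h]$ be generated by $\pair h\beta-\pair\lambda\beta$ for $\beta\in\Lambda$. Following \cite{MV,BLPW}, set
\[
A_{\lambda'\lambda}=\bigoplus_{\iota^*\gamma=\lambda'-\lambda}D_\gamma/D_\gamma I_\lambda,\qquad A_\lambda=A_{\lambda\lambda}.
\]
The algebra $A_\lambda$ is the quantization of $X$, and the $A_{\lambda'\lambda}$ are the translation bimodules.

\subsubsection{Simple modules}
A \emph{weight module} is a graded $A_\lambda$-module $\bigoplus_{\iota^*s=\lambda}M_s$, with $s\in\ZZ^n$, such that each $M_s$ is finite dimensional and each $h_i-s_i$ is nilpotent on $M_s$. In characteristic $p$ put $\fl s_i=\lfloor s_i/p\rfloor$. In characteristic zero put $\fl s_i=0$ if $s_i\ge0$, and $\fl s_i=-1$ otherwise. From $\partial^jz^j=(h+1)\cdots(h+j)$ and $z^j\partial^j=h(h-1)\cdots(h-j+1)$ we see that
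\begin{equation}\label{eq:unit}
b_{s-r}b_{r-s}\in\kk[h]\text{ is nonzero at }h=s\iff\fl r=\fl s .
\end{equation}

Every simple weight module is a quotient of some $A_\lambda/A_\lambda(h-s)$, with generator in degree $s$. That module has one-dimensional graded pieces. By \eqref{eq:unit} its unique simple quotient has weights $\{r:\iota^*r=\lambda,\ \fl r=\fl s\}$. So the simple weight modules $L_\lambda(\chi)$ are indexed by
\[
\Omega_\lambda=\{\fl s: s\in\ZZ^n,\ \iota^*s=\lambda\}.
\]
This classification is due to \cite{MV} in characteristic zero and to \cite{MW} in characteristic $p$.

\subsubsection{Regular parameters}
Put $\rho=\iota^*(\frac12,\dots,\frac12)$ and $\theta=(\lambda+\rho)/p$. In characteristic zero, $p$ stands here for any sufficiently large integer, so that $\theta$ is close to $0$. Call $\lambda$ \emph{regular} if, for every circuit, $\pair{\lambda+\rho}\beta$ is at distance at least $|S|/2$ from $p\ZZ$. The \emph{chamber of $\lambda$} is then the one containing $\theta$. For regular $\lambda$,
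\[
\Omega_\lambda=\Omega(\theta)\ \text{ in characteristic }p,\qquad
\Omega_\lambda=\Omega(\theta)\cap\{-1,0\}^n\ \text{ in characteristic }0 .
\]
Indeed, by unimodularity the box $p\chi_i\le s_i\le p\chi_i+p-1$ contains an integer solution of $\iota^*s=\lambda$ if and only if it contains a real one. The condition for this is that
\[
\pair{\lambda+\rho}\beta\le p(\pair\chi\beta+|S^+|)-|S|/2
\]
for all circuits. For regular $\lambda$ this is equivalent to \eqref{eq:feasible}.

In characteristic $p$, shifting the grading by $p\Gamma$ translates $\chi$ by $\Gamma$. Hence $\Irr_\lambda=\Omega(\theta)/\Gamma$. Changing $\lambda$ by $p\Lambda^*$ changes neither the algebra nor the image of $\theta$ in $\TT$, and it translates the alcoves by an integer vector.

In characteristic zero, $L_\lambda(\chi)$ lies in category $\cO$ when $\xi$ is bounded above on its weights. This means that $\xi$ is bounded above on the intersection of $V_\theta$ with the orthant of $\chi$. The maximum is then attained at a vertex near $0$, and a local maximum is global. So the condition says that the top vertex of $P_\chi(\theta)$ is near $0$. By unimodularity every vertex is near a point of $\Gamma$, so each orbit contains exactly one such alcove. Once more $\Irr_\lambda=\Omega(\theta)/\Gamma$.

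In both cases the top vertex locates the highest weight of the module, and its basis is the fixed point which labels it.

\subsubsection{Wall-crossing bijections}\label{sec:bijection}
Consider a crossing from the chamber of $\lambda^-$ to that of $\lambda^+$. In characteristic zero we take $\theta_0$ near $0$. The \emph{wall-crossing functor} is
\[
F=A_{\lambda^+\lambda^-}\otimes^L_{A_{\lambda^-}}\text{---}\,.
\]
See \cite{BLPW,Lo1,Lo2} for its general properties. In particular it preserves category $\cO$.

A perverse equivalence induces a bijection between simple objects \cite{CR}. After matching simple objects by this bijection and ordering them suitably, its matrix on Grothendieck groups is triangular with diagonal entries $\pm1$. At most one bijection has this property, since only one term in the determinant of a triangular matrix is nonzero. So the \emph{wall-crossing bijection} is determined by the following theorem.

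\begin{theorem}\label{thm:perverse}
Let $L_{\lambda^-}(\chi)$ belong to $\Irr_{\lambda^-}$. The homology of $FL_{\lambda^-}(\chi)$ has finite length. It contains $L_{\lambda^+}(\chi^\dagger)$ exactly once, in homological degree $\codim\Phi(\chi)$. Every other composition factor $L_{\lambda^+}(\chi')$ has $\Phi(\chi')\subsetneq\Phi(\chi)$.
\end{theorem}

\noindent
The next two subsections give the proof.

\subsection{Translation of a simple module}
Let $\lambda$ be regular, let $\chi\in\Omega_\lambda$, and let $P$ be the closure of $P_\chi(\theta)$. Say that $\chi'\in\ZZ^n$ \emph{violates} a facet of $P$ if its hyperplane $x_i=k$ separates the cubes $\chi+(0,1)^n$ and $\chi'+(0,1)^n$. Let $P^{\chi'}$ be the union of the violated facets. The following is an analogue of Demazure's formula for the cohomology of line bundles on a toric variety \cite{De}.

\begin{proposition}\label{prop:tor}
For any $\lambda'\in\Lambda^*$ and any $r\in\ZZ^n$ with $\iota^*r=\lambda'$,
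\[
\Tor_j^{A_\lambda}(A_{\lambda'\lambda},L_\lambda(\chi))_r\cong H_j(P,P^{\fl r};\kk).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: acyclic modules.} Let $R$ be the local ring at the origin of the subspace
\[
\{v\in\kk^n:\pair v\beta=0\text{ for all }\beta\in\Lambda\}.
\]
For every basis $B$, the $v_i$ with $i\in B$ are coordinates on this subspace. Put $Q_r=D\otimes_{\kk[h]}R$, where $h$ acts on $R$ as $r+v$, and place the generator in degree $r$. Each graded piece of $Q_r$ is free of rank one over $R$. By \eqref{eq:unit}, $Q_r$ depends up to isomorphism only on $\fl r$.

For a graded $D$-module write $M^\lambda=\bigoplus_{\iota^*r=\lambda}M_r$. If $\iota^*s=\lambda$, then $R$ is a localization of $\kk[h]/I_\lambda$ through $h=s+v$. So $Q_s^\lambda=A_\lambda\otimes_{\kk[h]}R$ is flat over $A_\lambda$, and $A_{\lambda'\lambda}\otimes_{A_\lambda}Q_s^\lambda=Q_s^{\lambda'}$.

Call $M$ \emph{good} if it has a finite resolution by direct sums of modules $Q_r$ with $\fl r\in\Omega_\lambda$. For good $M$, the action of $D$ gives an isomorphism
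\begin{equation}\label{eq:good}
A_{\lambda'\lambda}\otimes^L_{A_\lambda}M^\lambda\cong M^{\lambda'} .
\end{equation}

\emph{Step 2: a module for each face.} Choose $s$ with $\iota^*s=\lambda$ and $\fl s=\chi$. Let $M=D/D(h-s)$, which has one basis vector $b_{r-s}$ in each degree $r\in\ZZ^n$. For a nonempty face $G$ of $P$, let $M[G]$ be the span of the degrees $r$ such that $\fl r$ violates every facet containing $G$. In particular $M[P]=M$. Each $M[G]$ is a submodule, because the generator which moves back across a violated hyperplane acts with coefficient $0\in\kk$.

We claim that $M[G]$ is good. In characteristic zero it vanishes if $G$ lies on a hyperplane $x_i=\pm1$, so we exclude that case. Let $I$ be the independent set of coordinates defining $G$, and extend it to a basis $B$. Define $r$ by $r_j=s_j$ for $j\notin I$. For $i\in I$ let $r_i$ be the integer nearest to $s_i$ for which $\fl r$ violates the $i$-th facet. Let $\phi_i\in\{z_i,\partial_i\}$ be the generator which moves $r_i$ back towards $s_i$. The vector of degree $r$ generates $M[G]$ and is killed by the $\phi_i$.

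Form the Koszul complex ending in $Q_r$ for right multiplication by the commuting elements $\phi_i$ ($i\in I$) and $h_j-r_j$ ($j\in B\setminus I$). Its terms are sums of modules $Q_{r'}$, where $\fl{r'}$ runs over the $2^{|I|}$ alcoves around $G$. All of these lie in $\Omega_\lambda$.

In each degree this is a Koszul complex over $R$ on elements indexed by $i\in B$, each equal to $1$ or to $v_i$. They are all equal to $v_i$ exactly in the degrees where $M[G]$ is nonzero. So the complex has homology only at its last term. That homology surjects onto $M[G]$ and has the same graded dimensions. The claim follows.

\emph{Step 3: the resolution.} Since $P$ is simple, its faces of codimension $j$ correspond to the sets of $j$ facets with nonempty intersection. Put
\[
\mathcal C_j=\bigoplus_{\codim G=j}M[G],
\]
with differential the alternating sum of the inclusions. In degree $r$ this is the augmented chain complex, shifted by one, of the nerve of the facets violated by $\fl r$. By the nerve theorem its homology is $H_j(P,P^{\fl r};\kk)$.

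Suppose that $\iota^*r=\lambda$ and $\fl r\ne\chi$. Then $P^{\fl r}$ is the part of $P$ visible from a point of the alcove $P_{\fl r}(\theta)$. Moving towards that point retracts $P$ onto $P^{\fl r}$, so the homology vanishes. Hence $\mathcal C^\lambda$ is a resolution of $L_\lambda(\chi)$. By \eqref{eq:good}, the complex $\mathcal C^{\lambda'}$ computes the derived tensor product.
\end{proof}

\subsection{The leading term}

\begin{lemma}\label{lem:topology}
Let $\chi\in\Omega(\theta^-)$ and $\chi'\in\Omega(\theta^+)$, and let $P$ be the closure of $P_\chi(\theta^-)$.
\begin{enumerate}
\item If $\Phi(\chi')\not\subset\Phi(\chi)$, then $H_\bullet(P,P^{\chi'};\kk)=0$.
\item If $\Phi(\chi')=\Phi(\chi)$, then $H_\bullet(P,P^{\chi'};\kk)=0$ unless $\chi'=\chi^\dagger$. In that case it is $\kk$, in degree $\codim\Phi(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The combinatorial type of the pair is constant as $\theta^-$ moves in its chamber, so we may take $\epsilon$ small. Choose $x^0$ in the relative interior of $\Phi(\chi')$. As in Lemma \ref{lem:dagger}, choose $\delta$ with $\iota^*\delta=\eta$ such that $x^+=x^0+\epsilon\delta$ lies in $P_{\chi'}(\theta^+)$ for all small $\epsilon$.

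(1) Here $x^0\notin\Phi(\chi)$. So for some $j$ the coordinate $x^0_j$ lies outside $[\chi_j,\chi_j+1]$.

The integer coordinates of a point $x\in P$ form an independent set. We can therefore find $\hat x\in V_{\theta^-}$ which agrees with $x^+$ in these coordinates and satisfies $\hat x=x^0+O(\epsilon)$, uniformly in $x$. The vector $\hat x-x$ points strictly outward across each violated facet through $x$. It points strictly inward across each other facet through $x$.

These conditions are convex, so a partition of unity gives a smooth vector field near $P$ which satisfies them everywhere and has the form $x^0-x+O(\epsilon)$. Its $j$-th component has constant sign on $P$ and is bounded away from zero. So every trajectory leaves $P$. It does so transversally, at the moment when it first meets $P^{\chi'}$. The exit time is thus continuous, and the flow deformation retracts $P$ onto $P^{\chi'}$.

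(2) Let $J=J(\chi)=J(\chi')$. The vectors $\chi$ and $\chi'$ agree off $J$, so every violated facet lies on a hyperplane $x_i=x_i^0$ with $i\in J$. Project $V_{\theta^-}$ to $\RR^J$. Let $\Pi$ be the part of the image which lies weakly on the side of $\chi$ of all these hyperplanes.

By \eqref{eq:bounded}, $\Pi$ is a compact polytope. It has dimension $\codim\Phi(\chi)$, and it shrinks linearly with $\epsilon$ to the projection of $x^0$. The remaining coordinates of $x^0$ are not integers, so $P$ maps onto $\Pi$ for small $\epsilon$. Hence the violated facets of $P$ and of $\Pi$ have the same nerve, and we may replace $P$ by $\Pi$.

Let $x^-$ be the projection of $x^0-\epsilon\delta\in V_{\theta^-}$. For each $i\in J$ it lies on the side of $x_i=x_i^0$ opposite to $\chi'$. So the violated facets of $\Pi$ are those which do not separate $\Pi$ from $x^-$. If $\chi'=\chi^\dagger$, then $x^-$ is interior to $\Pi$, all facets are violated, and we get $H_\bullet(\Pi,\partial\Pi;\kk)$. Otherwise $x^-\notin\Pi$, and moving radially away from $x^-$ retracts $\Pi$ onto the violated facets.
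\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perverse}]
First, $\chi^\dagger$ does label an element of $\Irr_{\lambda^+}$. This needs checking only in characteristic zero. There the top vertices of $P_\chi(\theta^-)$ and $P_{\chi^\dagger}(\theta^+)$ both tend to the top vertex of their common limit cell. So one is near $0$ when the other is.

By Proposition \ref{prop:tor} and its proof, the graded pieces of the homology modules are finite dimensional $R$-modules. So these are weight modules. Simple weight modules have disjoint sets of weights and one-dimensional weight spaces. Hence $L_{\lambda^+}(\chi')$ occurs in degree $j$ with multiplicity $\dim H_j(P,P^{\chi'};\kk)$. Now apply Lemma \ref{lem:topology}, noting that only finitely many $\chi'$ have $\Phi(\chi')\subset\Phi(\chi)$.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\ell(L_\lambda(\chi))=\ell_\chi$. This is a bijection, since both sets are indexed by $\Omega(\theta)/\Gamma$.

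Order the simple modules by the dimension of their limit cells. By Theorem \ref{thm:perverse}, the matrix of $F$ is triangular with diagonal entries $\pm1$ once $\chi$ is matched with $\chi^\dagger$. By \ref{sec:bijection}, the wall-crossing bijection is therefore $\chi\mapsto\chi^\dagger$. By Theorem \ref{thm:monodromy} this is also the monodromy, which proves (1).

For (2), let $m=-t\xi$ with $t\to+\infty$. The maximum $x_\chi$ of \eqref{eq:master} tends to the top vertex of the alcove. The integer coordinates of this vertex form the basis $B$ which labels $L_\lambda(\chi)$. By \eqref{eq:psi},
\[
|\psi_{B'}(x_\chi)|=\prod_{i\in B'}|\sin\pi(x_\chi)_i|^{-1},
\]
so $\psi_{B'}/\psi_B\to0$ for every $B'\neq B$.
\end{proof}

\begin{remark}
The covering $\cE$ varies continuously with $m$, and its monodromy does not depend on $m$. No genericity is required. In particular the theorems hold at $m=0$, where the classical ring $H$ need not be semisimple.
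\end{remark}

\appendix
\section{Irreducible layers}

\noindent
We used the following fact in the proof of Proposition \ref{prop:extend}. It is the reason why the minimal wonderful model suffices.

\begin{lemma}\label{lem:irreducible}
Let $C$ be a connected subset of the matroid, with at least two elements. Suppose that $\pair{\theta_0}\beta\in\ZZ$ for every circuit $\beta$ supported in $C$. Then the equations $\pair{\theta-\theta_0}\beta=0$ for these circuits define an irreducible layer.
\end{lemma}

\begin{proof}
A wall containing the layer has its circuit in the span of the given ones, hence supported in $C$. So we must show that the circuits supported in $C$ cannot be divided into two nonempty families with independent spans. Suppose that they can.

Choose a maximal independent subset $I\subset C$. The fundamental circuits $\beta^e$, for $e\in C\setminus I$, form a basis of the relations supported in $C$. So the span of each family has a basis consisting of some of the $\beta^e$. Since $C$ is connected, there are $\beta^e$ and $\beta^f$ in different families whose supports share an element $b\in I$.

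The relations supported in $I\cup\{e,f\}$ are the combinations of $\beta^e$ and $\beta^f$. Those which vanish at $b$ form a line, which is therefore spanned by a circuit. This circuit involves both $\beta^e$ and $\beta^f$, so it belongs to neither family. This is a contradiction.
\end{proof}

\end{document}
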